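\documentclass[11pt,fleqn]{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}
\sloppy

\title{The Trade-off Between Weighted Fairness and Disruptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weighted jobs share a divisible resource, and each job must always hold at least a $1/c$ fraction of its proportional share. Each change to the allocation of a job is a \emph{disruption}. Im, Moseley, Munagala and Pruhs showed that if $n$ jobs arrive and none departs, then $\Theta(\log^* n)$ disruptions per job are necessary and sufficient for a large enough constant $c$.

We determine the trade-off for every $c>1$. The optimal number of disruptions per job is
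\[
\log^* n-\log^* c+\frac{2}{c-1},
\]
up to an additive error that is $O(1)$ when $c$ is bounded away from $1$, and is $O(1)+o(1/(c-1))$ when $c\to1$ and $(c-1)n\to\infty$. We then allow departures as well. Here a lower bound of $\Omega(n^{1/(4c+1)})$ per job was known, without a nontrivial worst-case upper bound. We show that the answer is $\Theta(n^{1/\lfloor c\rfloor})$ for every fixed $c\ge1$, and that $O(\log^* n)$ disruptions per event suffice for $c=O(\log n)$. All our policies are deterministic and online, and all our lower bounds hold offline. Finally, we confirm the conjecture of Im et al.\ on Dominant Resource Fairness: $\log^* n+O(1)$ rate changes per job suffice for every fixed $c>1$, however many resources there are.
\end{abstract}

\section{Introduction}

When jobs enter or leave a shared system, the fair share of every other job moves. Following these movements exactly means reallocating every job at every step, which is expensive. A line of work in dynamic fair division therefore asks how much fairness can be kept with few reallocations~\cite{KPS,FPV15,FPV17,VPF,LLL,IMMP}.

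We use the model of Im, Moseley, Munagala and Pruhs~\cite{IMMP}. There is one unit of a divisible resource. At each time $t=1,2,\dots$ one \emph{event} occurs, which is the arrival or the departure of one job. Job $j$ reveals a weight $w_j>0$ when it arrives. Let $N^t$ be the set of jobs alive after event $t$, and let $W_t$ be their total weight. The \emph{fair share} of $j\in N^t$ is $I(j,t)=w_j/W_t$.

\begin{definition}
An allocation $A$ is \emph{$c$-approximate} if at every time $t$ we have $\sum_{j\in N^t}A(j,t)\le1$ and $A(j,t)\ge I(j,t)/c$ for all $j\in N^t$. A job $j\in N^{t-1}\cap N^t$ is \emph{disrupted} at time $t$ if $A(j,t)\ne A(j,t-1)$.
\end{definition}

We write $\log^* x$ for the number of applications of $\ln$ needed to bring $x$ to at most $1$. Using base $2$ would change it by $O(1)$. Constants in asymptotic notation are absolute unless a parameter is said to be fixed.

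\subsection{Background}

For equal weights, Friedman, Psomas and Vardi~\cite{FPV15} found the best ratio attainable with $d$ disruptions per arrival. It is $(d+1)\ln(1+1/d)$, which tends to $1$ as $d$ grows.

Less is known for general weights. In the \emph{arrival-only model}, where no job departs, the main theorem of~\cite{IMMP} gives a $24$-approximate policy with $O(\log^* n)$ disruptions per job, and a lower bound of $\Omega(\log^* n)$ for every constant ratio. With departures, the same paper gives a lower bound of $\Omega(n^{1/(4c+1)})$ per job against deterministic policies, and an upper bound only when the weights are assigned at random. To our knowledge these are the best bounds so far. They leave two questions.
\begin{itemize}
\item Can the ratio be brought arbitrarily close to $1$ in the arrival-only model, and how many disruptions does each ratio cost?
\item What can be achieved in the worst case when jobs also depart?
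\end{itemize}

\subsection{Our Results}

\subsubsection{Weighted Fairness with Only Arrivals}

Our main theorem answers the first question. For $c>1$ define
\[
\Delta(n,c)=\log^* n-\log^* c+\frac{2}{c-1},\qquad \eps=\min\{c-1,\,1\}.
\]

\begin{theorem}\label{thm:arrival}
Consider the arrival-only model with $n$ jobs, and let $1<c\le n$.
\begin{enumerate}
\item[(a)] There is a deterministic online $c$-approximate policy, which need not know $n$, that disrupts each job at most $\Delta(n,c)+O\big(\eps^{-2/3}\ln(2/\eps)\big)$ times.
\item[(b)] There is an instance on which every $c$-approximate allocation, even one chosen offline, makes at least $\Delta(n,c)-O\big(1+\eps^{-4/3}n^{-1/3}\big)$ disruptions per job on average.
\end{enumerate}
\end{theorem}

So for every fixed $c>1$ the optimum is $\log^* n\pm O(1)$. As $\eps\to0$ with $\eps n\to\infty$, it is $\log^* n+(2\pm o(1))/\eps$. In the remaining range $\eps=O(1/n)$ it is $\Theta(n)$, by part (b) with $\eps$ a large constant multiple of $1/n$. The proof also settles the case of a constant number of disruptions.

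\begin{corollary}\label{cor:fixed}
Fix an integer $m\ge1$. In the arrival-only model, the best ratio attainable with $m$ disruptions per job is $(1+o(1))\ln^{(m)}n$, where $\ln^{(m)}$ is the $m$-fold logarithm.
\end{corollary}

\subsubsection{Weighted Fairness with Both Arrivals and Departures}

With departures, the policy is given a bound $n$ on the number of jobs alive at any one time. Our upper bounds hold for each single event. A job causes at most two events, so they also bound the average per job, up to a factor of $2$.

\begin{theorem}\label{thm:departure}
Suppose jobs both arrive and depart. Let $c\ge1$ and $k=\lfloor c\rfloor$.
\begin{enumerate}
\item[(a)] There is a deterministic online $k$-approximate policy that makes at most $48k\,n^{1/k}$ disruptions at each event.
\item[(b)] There is an instance with at most $n$ jobs in total on which every $c$-approximate allocation, even one chosen offline, makes at least $\frac{k+1-c}{2(k+1)}\lfloor n^{1/k}/2\rfloor$ disruptions per job on average.
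\end{enumerate}
Thus for every fixed $c\ge1$ the optimum is $\Theta(n^{1/\lfloor c\rfloor})$.
\end{theorem}

The exponent drops exactly at the integers. For instance, ratio $1.99$ costs $\Theta(n)$ disruptions per job, while ratio $2$ costs $\Theta(\sqrt n)$. The next theorem lets $c$ grow with $n$.

\begin{theorem}\label{thm:large}
Suppose jobs both arrive and depart. For every $c\ge1$ there is a deterministic online $c$-approximate policy that makes $O(n^{16/c}+\log^* n)$ disruptions at each event. For $c\le\frac13\log_2n$, an average of $\Omega(n^{1/(3c)})$ disruptions per job is necessary, even offline.
\end{theorem}

\subsubsection{Dominant Resource Fairness}

Im et al.\ bound the disruptions for Dominant Resource Fairness (DRF)~\cite{DRF} with $D$ resources by $O(D\log n)$ per job, and conjecture that the truth is significantly smaller. We prove this for DRF as they define it (see Section~\ref{sect:drf}).

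\begin{theorem}\label{thm:drf}
Consider weighted DRF with any number $D$ of resources in the arrival-only model, and let $1<c\le n$. There is a deterministic online $c$-approximate policy that changes the rate of each job at most $\log^* n-\log^* c+10/\eps+O(1)$ times. The lower bound of Theorem~\ref{thm:arrival}(b) holds for every $D$.
\end{theorem}

If each resource is charged separately, one rate change counts as at most $D$ disruptions.

\subsection{Summary and Related Work}

Table~\ref{tab:1} compares our bounds with those of~\cite{IMMP}.

\begin{table}[htbp]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Model & Ratio $c$ & Im et al.~\cite{IMMP} & This paper\\
\hline
Arrival only & $24\le c=O(1)$ & $\Theta(\log^* n)$ & $\log^* n\pm O(1)$\\
Arrival only & $2\le c\le n$ & & $\log^* n-\log^* c\pm O(1)$\\
Arrival only & $1+\eps$ & $O(\log n)$, fixed $\eps$ & $\log^* n+(2\pm o(1))/\eps$\\
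Arrival only, DRF & fixed & $O(D\log n)$ & $\log^* n\pm O(1)$ rate changes\\
\hline
Arrival--departure & fixed & $\Omega(n^{1/(4c+1)})$ & $\Theta(n^{1/\lfloor c\rfloor})$\\
Arrival--departure & $\Theta(\log n)$ & & $O(\log^* n)$\\
\hline
\end{tabular}
\caption{Disruptions per job. The $O(\log n)$ entry is the bound of~\cite{IMMP} for general monotone fair shares.}
\label{tab:1}
\end{table}

Several ingredients come from earlier work. Rounding shares to a tower-like sequence of values is the main idea of~\cite{IMMP}, and we use it in Sections~\ref{sec:levels} and~\ref{sec:seats}. That paper also introduced geometric weights as the hard arrival-only instance. Its instance is fixed in advance, as ours is, so what is new in Theorem~\ref{thm:arrival}(b) is the sharp count.

Batches that shrink in size and grow in weight appear in the lower bounds of~\cite{IMMP} and of Li, Li and Li~\cite{LLL}. We arrange such batches in a tree, which removes the need for an adaptive adversary. Li et al.\ show that the best ratio with one disruption per arrival is $\Theta(\log n)$ in a related demand model, where departed jobs still count towards the total demand. Their policy groups jobs by powers of two, as we do in Section~\ref{sec:seats}. The layers of Section~\ref{sec:layers} are in the spirit of the dynamization method of Bentley and Saxe~\cite{BS}, with rebuilding spread over time as in Overmars and van Leeuwen~\cite{OvL}.

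\section{Weighted Fairness: Arrival Model and Proof of Theorem~\ref{thm:arrival}}

Throughout the paper it is convenient to scale allocations by $c$. A \emph{cover} is a function $B$ with $B(j,t)\ge I(j,t)$ for all $j\in N^t$. It has \emph{size} at most $c$ if $\sum_{j\in N^t}B(j,t)\le c$ for all $t$. In that case $B/c$ is a $c$-approximate allocation with the same disruptions as $B$.

In this section job $j$ arrives at time $j$, and $W_0=0$. Let $p_j=w_j/W_j\in(0,1]$ be the share of $j$ on arrival. For $1\le a\le b$ we have
\begin{equation}\label{eq:sums}
\sum_{j=a}^{b}\frac{w_j}{W_j}\le1+\ln\frac{W_b}{W_a},
\qquad\qquad
\sum_{j=1}^{b}\frac{w_j}{\sqrt{W_j}}\le2\sqrt{W_b}.
\end{equation}
These follow by comparison with $\int_0^{W_b}dx/\max\{x,W_a\}$ and $\int_0^{W_b}dx/\sqrt x$.

\subsection{Upper Bound}

\noindent{\bf Intuition.} Suppose that all jobs are tiny, and call $\ln(W_t/W_j)$ the age of job $j$. If every job is reset to its fair share at ages $0=y_0<y_1<\cdots$, the cover has size about $\sum_i(y_{i+1}-y_i)e^{-y_i}$. Since $\min_y(y+e^{-y}x)=1+\ln x$, one more disruption per job improves the size from $x$ to $1+\ln x$. Iterating this map from $n$ down to $c$ takes about $\Delta(n,c)$ steps.

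Real jobs are not tiny, and they straddle the thresholds. We first give a policy that pays for this by using the map $x\mapsto2+\ln x$, which is harmless for large $c$. We then extend it to ratios near $1$, and finally recover the constant $2$.

\subsubsection{Ratios at Least Four}\label{sec:levels}

\noindent{\bf Algorithm Description:} Given $C\ge4$, let $C_0=C$ and $C_{i+1}=e^{C_i-2}$. At time $t$ let $t_0=t$, and let $t_{i+1}$ be the smallest integer $s\in[0,t_i]$ with
\[
\sum_{s<j\le t_i}p_j\le C_i-1 .
\]
Job $j$ is at \emph{level} $i$ if $t_{i+1}<j\le t_i$, and it then receives $B(j,t)=p_j/(C_1\cdots C_i)$. The empty product is $1$. We call this the \emph{level policy}.

\begin{lemma}\label{lem:levels}
The level policy maintains a cover of size at most $C$. If $C_m\ge n+1$, it disrupts each job at most $m$ times. In particular, it disrupts each job at most $\max\{0,\log^* n-\log^* C+3\}$ times.
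\end{lemma}

\begin{proof}
Let $x_i=C_i-3$. Then $x_0\ge1$, and inductively $x_{i+1}=e^{x_i+1}-3\ge e^{x_i}$. So every $C_i$ is at least $4$. As $p_j\le1$, we have $t_{i+1}<t_i$ whenever $t_i\ge1$, and every job has a level.

If $t_{i+1}\ge1$, its minimality and \eqref{eq:sums} give
\[
C_i-1<\sum_{j=t_{i+1}}^{t_i}p_j\le1+\ln\frac{W_{t_i}}{W_{t_{i+1}}},
\]
so $W_{t_i}/W_{t_{i+1}}>C_{i+1}$. Hence a job $j$ at level $i$ has $W_t/W_j\ge W_t/W_{t_i}\ge C_1\cdots C_i$, which says that $I(j,t)\le B(j,t)$. The size is at most
\[
\sum_{i\ge0}\frac{C_i-1}{C_1\cdots C_i}
=C-1+\sum_{i\ge1}\Big(\frac1{C_1\cdots C_{i-1}}-\frac1{C_1\cdots C_i}\Big)\le C .
\]

The index $t_{i+1}$ is a nondecreasing function of $t_i$, and so of $t$. Thus the level of a job never decreases, and the job is disrupted only when its level increases. If $C_m\ge n+1$ then $t_{m+1}=0$ at all times, so no level exceeds $m$. Finally, $C=x_0+3\le\exp(\exp(x_0))$, so $\log^* x_m\ge\log^* C-2+m$. For $m\ge\log^* n-\log^* C+3$ this forces $x_m>n$.
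\end{proof}

\subsubsection{Ratios Close to One}\label{sec:simple}

Fix $0<\delta\le1/4$. Call job $j$ \emph{old} at time $t$ if $W_j\le\delta^2W_t$, and \emph{young} otherwise. The old jobs form a prefix $1,\dots,s(t)$, and $s(t)$ is nondecreasing.

We give an old job $\delta^2$ times the amount that the level policy with $C=4$ gives it at time $s(t)$. This covers the job, because $I(j,t)\le\delta^2I(j,s(t))$. By Lemma~\ref{lem:levels}, the old jobs use at most $4\delta^2$ in total. A job is disrupted at most $\log^* n+2$ times while old, including the step at which it becomes old.

A young job is \emph{refreshed} at certain times $\tau$, the first being its arrival. A refresh sets its amount to $I(j,\tau)$. Fair shares only fall, so the job stays covered. It remains to choose the refresh times. Let
\[
\Lambda(y)=\frac2\delta\big(1-e^{-y/2}\big).
\]
This function is increasing and concave, with $\Lambda'(y)=e^{-y/2}/\delta$ and $0\le\Lambda(y)<2/\delta$ for $y\ge0$.

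\begin{lemma}\label{lem:simple}
Refresh a young job $j$ whenever $\lfloor\Lambda(\ln(W_t/W_j))\rfloor$ increases. Then the cover has size at most $1+5\delta$, and each job is disrupted at most $2/\delta+\log^* n+2$ times.
\end{lemma}

\begin{proof}
The count is immediate. Let $j$ be young at time $t$, with last refresh at $\tau$. Put $y=\ln(W_t/W_j)$ and $z=\ln(W_t/W_\tau)$. Then $z\Lambda'(y)\le\Lambda(y)-\Lambda(y-z)<1$, so $z<\delta\sqrt{W_t/W_j}<1$. Hence
\[
B(j,t)-I(j,t)=I(j,t)(e^z-1)\le2zI(j,t)\le\frac{2\delta\,w_j}{\sqrt{W_jW_t}} .
\]
By \eqref{eq:sums} these terms sum to at most $4\delta$. So the size is at most $1+4\delta+4\delta^2\le1+5\delta$.
\end{proof}

\subsubsection{The Optimal Constant}

Lemma~\ref{lem:simple} charges every job the excess that it has just before a refresh. If refreshes are staggered, a typical job has only half of that excess. Large jobs cannot be averaged in this way. We make room for them by stopping the clock while they arrive.

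\smallskip
\noindent{\bf Algorithm Description:} Old jobs are treated as before. Let
\[
Y=2\ln(1/\delta),\qquad \beta=\delta^{2/3},\qquad \eta=\delta^{1/3}.
\]
Let $\ell_j=\ln(W_j/W_{j-1})$, with $\ell_1=\infty$, so that $p_j=1-e^{-\ell_j}$. Job $j$ is \emph{large} if $\ell_j>\beta$, and \emph{small} otherwise. The \emph{clock} $u_t$ is the sum of $\ell_j$ over the small jobs $j\le t$. Write $\langle u\rangle=\eta\lfloor u/\eta\rfloor$, and for $0\le u\le u_t$ define
\[
P_t(u)=\Lambda\big(u_t-\langle u\rangle\big)+\frac{u-\langle u\rangle}{\eta}.
\]
A young job $j$ is refreshed at time $t>j$ if job $t$ is large, or if $\lfloor P_t(u_j)\rfloor>\lfloor P_{t-1}(u_j)\rfloor$.

\begin{lemma}\label{lem:staggercount}
Each job is disrupted at most $2/\delta+Y/\beta+\log^* n+3$ times.
\end{lemma}

\begin{proof}
The quantity $P_t(u_j)$ is nondecreasing in $t$ and lies in $[0,2/\delta+1)$. While $j$ is young we have $\ln(W_t/W_j)<Y$, so at most $Y/\beta$ large jobs arrive in that period. The job is disrupted at most $\log^* n+2$ more times once it is old.
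\end{proof}

Now fix a time $t$, and let $f(u)$ be the fractional part of $P_t(u)$. The next lemma expresses the staggering.

\begin{lemma}\label{lem:stagger}
For every young job $h$,
\[
\Big|\sum_{\substack{h\le j\le t\\ j\text{ small}}}\ell_j\big(f(u_j)-\tfrac12\big)\Big|=O(\delta^{1/3}Y).
\]
\end{lemma}

\begin{proof}
The sum is a Riemann sum, of mesh at most $\beta$, for the integral of $f-\frac12$ over $[u_{h-1},u_t]$. This interval has length at most $Y+\beta$, so it meets $O(Y/\eta)$ blocks of the form $[i\eta,(i+1)\eta)$.

On a block, $P_t(u)$ is a constant plus $(u-i\eta)/\eta$. So $f-\frac12$ has integral zero over each full block, and the two partial blocks contribute at most $\eta$ together. Each block adds at most $3$ to the total variation of $f$, counting the jump at its end. The Riemann sum differs from the integral by at most $\beta$ times the total variation. The result is $O(\eta+\beta Y/\eta)=O(\delta^{1/3}Y)$.
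\end{proof}

\begin{lemma}\label{lem:staggersize}
The cover has size at most $1+\delta+O(\delta^{4/3}Y)$.
\end{lemma}

\begin{proof}
Let $j$ be young, with last refresh at $\tau$, and put $z_j=\ln(W_t/W_\tau)$. No large job arrived after $\tau$, so $z_j=u_t-u_\tau$. Also $P_\tau(u_j)$ and $P_t(u_j)$ have the same integer part. By concavity,
\[
z_j\,\Lambda'\big(u_t-\langle u_j\rangle\big)\le P_t(u_j)-P_\tau(u_j)\le f(u_j),
\]
and therefore
\begin{equation}\label{eq:z}
z_j\le\delta\,e^{\eta/2}\,e^{(u_t-u_j)/2}f(u_j).
\end{equation}
Since $u_t-u_j\le\ln(W_t/W_j)<Y$, we get $z_j^2\le e\delta^2W_t/W_j\le e$. So
\[
B(j,t)-I(j,t)=I(j,t)(e^{z_j}-1)\le I(j,t)z_j+O(\delta^2p_j).
\]
By \eqref{eq:sums}, the error terms sum to $O(\delta^2Y)$ over the young jobs.

To bound the main terms, let $Q_j=(W_j/W_t)\,e^{(u_t-u_j)/2}$, so that $Q_0=0$ and $Q_t=1$. Then \eqref{eq:z} reads
\[
I(j,t)z_j\le\delta e^{\eta/2}\,p_jQ_jf(u_j).
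\]
If $j$ is large, then $u_j=u_{j-1}$, and so
\[
p_jQ_jf(u_j)\le p_jQ_j=Q_j-Q_{j-1}.
\]
If $j$ is small, then $Q_{j-1}=e^{-\ell_j/2}Q_j$. Using $p_j\le\ell_j$ and $\ell_j/2\le e^{\ell_j/2}-1$, we get
\[
p_jQ_jf(u_j)\le e^{\beta/2}(Q_j-Q_{j-1})+Q_j\,\ell_j\big(f(u_j)-\tfrac12\big).
\]
In both cases $Q_j\ge Q_{j-1}$. Now sum over the young jobs. The differences $Q_j-Q_{j-1}$ contribute at most $e^{\beta/2}$. Since $Q_j$ is nondecreasing and lies in $[0,1]$, summation by parts bounds the remaining terms by the largest of the sums in Lemma~\ref{lem:stagger}. Hence
\[
\sum_{j\text{ young}}I(j,t)z_j\le\delta e^{\eta/2}\big(e^{\beta/2}+O(\delta^{1/3}Y)\big)=\delta+O(\delta^{4/3}Y).
\]
The fair shares of the young jobs add at most $1$, and the old jobs add at most $4\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arrival}(a)]
For $c\ge4$ use Lemma~\ref{lem:levels}. For $c<4$ we have $\log^* c\le2$. Let $\eps_0$ be a small absolute constant. If $\eps\ge\eps_0$, use Lemma~\ref{lem:simple} with $\delta=\eps/5$.

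If $\eps<\eps_0$, use the staggered policy with $\delta=\eps-a\,\eps^{4/3}\ln(1/\eps)$. By Lemma~\ref{lem:staggersize}, a suitable absolute constant $a$ makes the size at most $1+\eps$. The bound of Lemma~\ref{lem:staggercount} is then $2/\eps+\log^* n+O(\eps^{-2/3}\ln(1/\eps))$.
\end{proof}

\subsection{Lower Bound}

\subsubsection{Overview of the Analysis}

The total weight in our instance grows by a factor $e^\gamma$ at each step, for a small $\gamma$. A cover of size $c$ exceeds the fair shares by at most $c-1$ in total at each time. So the average job accumulates an excess of at most $c-1$ over its whole life. We show that a job with few disruptions accumulates more, wherever its disruptions are placed.

\subsubsection{Formal Analysis}

Fix $\gamma>0$, $\zeta>0$ and an integer $1\le H<n$. The instance has $W_t=e^{\gamma t}$ for $1\le t\le n$. Let $g(0)=\zeta$ and $g(i+1)=\ln(1+g(i))$, and interpolate $g$ linearly between the integers. Then $g$ is positive and decreasing. It is also convex, because $x-\ln(1+x)$ is increasing for $x>0$.

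\begin{lemma}\label{lem:lower}
In any $c$-approximate allocation for this instance, the average number $\bar m$ of disruptions of the jobs $2,\dots,n-H+1$ satisfies
\[
g(\bar m+1)\le(1+\gamma)(c-1)\frac{n}{n-H}+\gamma+\zeta e^{-\gamma H}.
\]
\end{lemma}

\begin{proof}
Let $B=cA$ and $p=1-e^{-\gamma}$, and note that $\gamma/p\le1+\gamma$. For $j\ge2$ we have $I(j,j+\tau)=pe^{-\gamma\tau}$. For each of the $n-H$ jobs in the statement, let
\[
X_j=\sum_{\tau=0}^{H-1}\big(B(j,j+\tau)-I(j,j+\tau)\big).
\]
The differences $B-I$ are nonnegative and sum to at most $c-1$ at each time. So $\sum_jX_j\le(c-1)n$.

Fix $j$, and let its disruptions before time $j+H$ occur at times $j+\tau_1<\dots<j+\tau_m$. Put $\tau_0=0$, $\tau_{m+1}=H$ and $y_i=\gamma\tau_i$. For $\tau_i\le\tau<\tau_{i+1}$ we have $B(j,j+\tau)=B(j,j+\tau_i)\ge pe^{-y_i}$. Hence
\[
S:=\sum_{i=0}^m(y_{i+1}-y_i)e^{-y_i}\le\frac\gamma p\big(X_j+1-e^{-\gamma H}\big)\le(1+\gamma)X_j+1+\gamma-e^{-\gamma H}.
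\]
Define $S_{m+1}=1+\zeta$ and $S_i=(y_{i+1}-y_i)+e^{-(y_{i+1}-y_i)}S_{i+1}$. Then $S_0=S+(1+\zeta)e^{-\gamma H}$. The inequality $y+e^{-y}x\ge1+\ln x$ gives $S_i\ge1+\ln S_{i+1}$, and so $S_0\ge1+g(m+1)$. Therefore
\[
g(m+1)\le(1+\gamma)X_j+\gamma+\zeta e^{-\gamma H}.
\]
As $g$ is decreasing, we may replace $m$ by the total number of disruptions of $j$. Averaging over $j$ and using the convexity of $g$ finishes the proof.
\end{proof}

To count iterations we use the nondecreasing function $\Psi(x)=\log^* x-2/\min\{x,1\}$.

\begin{lemma}\label{lem:psi}
For every integer $i\ge0$, we have $\Psi(g(i))\ge\Psi(\zeta)-i-1$.
\end{lemma}

\begin{proof}
Consider a step from $x$ to $x'=\ln(1+x)$. If $x\le1$, the inequality $\ln(1+x)\ge2x/(2+x)$ gives $2/x'\le2/x+1$, so $\Psi$ falls by at most $1$. If $x>1$, then $\log^* x'\ge\log^* x-1$. In this case the second term of $\Psi$ changes only if $x'<1$. That happens at most once, and the change is less than $2/\ln2-2<1$.
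\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arrival}(b)]
Let $K=(\eps n)^{1/3}$ and $E=1/(\eps K)=\eps^{-4/3}n^{-1/3}$, so that $n=K^4E$. We must prove a lower bound of $\Delta(n,c)-O(1+E)$. If $K$ is at most a constant, then $1/\eps$ and $n$ are both $O(E)$, and there is nothing to prove. So assume that $K$ exceeds a large constant, and take
\[
\gamma=\eps/K,\qquad H=\lceil n/K\rceil,\qquad \zeta=\eps e^K/K=e^K/(K^2E).
\]
Then $\gamma H\ge K$, so the right side of Lemma~\ref{lem:lower} is some $x\le(c-1)(1+O(1/K))$. Lemma~\ref{lem:psi} with $i=\lceil\bar m\rceil+1$ gives
\[
\bar m\ge\Psi(\zeta)-\Psi(x)-3 .
\]
Since $x\le2c\le e^c$ and $\min\{x,1\}\le\eps(1+O(1/K))$, we have
\[
\Psi(x)\le\log^* c-2/\eps+O(1+E).
\]
Next, $2/\zeta=O(E)$. If $E\le K$, then $\zeta\ge e^K/K^3\ge K^5\ge n$. If $E>K$, then $n\le E^5$, and so $\log^* n=O(E)$. In both cases
\[
\Psi(\zeta)\ge\log^* n-O(1+E).
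\]
Thus $\bar m\ge\Delta(n,c)-O(1+E)$. The average over all $n$ jobs is at least $(1-2/K)\bar m$. This loses only a further $O(1+E)$, because $\Delta(n,c)/K\le\log^*(K^4E)/K+2E=O(1+E)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
For the upper bound, choose $C$ in Lemma~\ref{lem:levels} so that $C_m=n+1$. Then $C=\ln^{(m)}n+O(1)$.

For the lower bound, suppose there are at most $m$ disruptions per job on average. Apply Lemma~\ref{lem:lower} with $\gamma=1/\ln n$, $H=\lceil n/\ln n\rceil$ and $\zeta=e^{\gamma H}$. Here $\bar m\le m+o(1)$, so $(1-o(1))\,g(m+1)\le(1+o(1))\,c+1$. Since $g(1)\ge n/\ln^2n$, we have $g(m+1)\ge(1-o(1))\ln^{(m)}n$.
\end{proof}

\section{Weighted Fairness: Departures and Proof of Theorem~\ref{thm:departure}}

\subsection{Upper Bound}\label{sec:layers}

In $L$ events, the total weight cannot fall by more than the weight of the $L$ heaviest jobs. So all other jobs can be covered for $L$ steps by one fixed vector of sum $1$. The jobs left out are the heaviest ones and the recent arrivals. There are only $O(L)$ of them, so we can afford to treat them in a layer that is rebuilt more often.

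Order the jobs by decreasing weight, breaking ties by arrival time. The \emph{rank} of $j\in N^t$ is its position in $N^t$ in this order. If $j$ arrived at time $a$, let
\[
\kappa_t(j)=\min\{\text{rank of }j\text{ at time }t,\ \ t-a+1\}.
\]
We use three immediate facts. At most $2R$ alive jobs have $\kappa_t(j)\le R$. Each event changes $\kappa_t(j)$ by at most $1$. If $\kappa_t(j)>L$, then $j$ has been alive since time $t-L$ or earlier.

\smallskip
\noindent{\bf Algorithm Description:} Let $b=\lceil n^{1/k}\rceil$ and $L_i=b^i$. The cover is a sum $B=x^0+\dots+x^{k-1}$ of $k$ nonnegative \emph{layers}. Layer $0$ has $x^0(j,t)=I(j,t)$ if $\kappa_t(j)\le4L_1$, and $x^0(j,t)=0$ otherwise.

Layer $i\ge1$ takes a \emph{snapshot} at each time $s$ that is a positive multiple of $L_i$. It forms the set
\[
S_s=\{j\in N^s:\ 2L_i<\kappa_s(j)\le6L_{i+1}\}
\]
and the vector $z_s$ with $z_s(j)=w_j/w(S_s)$ for $j\in S_s$, and zero elsewhere. Here $w(\cdot)$ denotes total weight. For $s\le0$ let $z_s=0$.

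During events $s+1,\dots,s+L_i$, the layer changes its vector from $z_{s-L_i}$ to $z_s$, one coordinate at a time. It changes the coordinates that decrease first, and then those that increase. The two vectors have at most $24L_{i+1}$ nonzero coordinates together, so $24b$ changes per event suffice. Coordinates of departed jobs are kept only for bookkeeping.

\begin{lemma}\label{lem:layers}
$B$ is a cover of size at most $k$.
\end{lemma}

\begin{proof}
Each layer has sum at most $1$ at all times. For $i\ge1$ this is because the decreases come first.

Let $j\in N^t$. If $\kappa_t(j)\le4L_1$, then layer $0$ covers $j$. Otherwise, as $\kappa_t(j)\le n\le L_k$, there is $i\in\{1,\dots,k-1\}$ with $4L_i<\kappa_t(j)\le4L_{i+1}$. The value $x^i(j,t)$ equals $z_s(j)$ for some multiple $s$ of $L_i$ with $t-2L_i\le s\le t$. Job $j$ was alive at time $s$, and $2L_i<\kappa_s(j)\le6L_{i+1}$. So $j\in S_s$.

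At most $2L_i$ jobs have departed since time $s$. Their total weight is at most that of the jobs of rank at most $2L_i$ at time $s$, and none of those is in $S_s$. Hence $W_t\ge w(S_s)$, and $x^i(j,t)=w_j/w(S_s)\ge I(j,t)$.
\end{proof}

At each event, layer $0$ changes at most $16b$ coordinates, and every other layer changes at most $24b$. The total is at most $24kb\le48k\,n^{1/k}$. This proves Theorem~\ref{thm:departure}(a).

\subsection{Lower Bound}

\begin{lemma}\label{lem:tree}
Let $k,b\ge1$ be integers, and let $1\le c<k+1$. There is an instance with $(k+1)b^k$ jobs on which every $c$-approximate allocation makes at least $\frac12(k+1-c)\,b^{k+1}$ disruptions.
\end{lemma}

\begin{proof}
Choose $M>1$ so large that $\theta=1-1/M$ satisfies $\sigma:=k+1-c/\theta\ge\frac12(k+1-c)$. Take the complete $b$-ary tree of depth $k$. A node at depth $i$ has a \emph{batch} of $b^{k-i}$ jobs of equal weight, with total weight $M^i$. Traverse the tree depth first. The jobs of a batch arrive one by one when their node is entered, and they depart one by one when it is finally left.

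Let $v$ be a node at depth $i\ge1$, and let $J(v)$ be the set of events from the first arrival in its batch to the last departure from it. Just before $J(v)$, the alive batches are those of the proper ancestors of $v$. So the batch of the parent of $v$ has total fair share $M^{i-1}/\sum_{h<i}M^h\ge\theta$, and each of its jobs holds at least $\theta/(c\,b^{k-i+1})$. Let $\phi(v)$ be the fraction of these jobs that are disrupted during $J(v)$.

Consider a path $v_0,\dots,v_k$ from the root to a leaf, at the moment when the job of the leaf has just arrived. That job holds at least $\theta/c$. For $1\le i\le k$, the batch of $v_{i-1}$ holds at least $(1-\phi(v_i))\,\theta/c$. These amounts sum to at most $1$, so
\begin{equation}\label{eq:path}
\sum_{i=1}^k\phi(v_i)\ge\sigma .
\end{equation}
Summing over the $b^k$ leaves gives $\sum_v\phi(v)\,b^{k-\mathrm{depth}(v)}\ge\sigma b^k$, where $v$ ranges over the non-root nodes. Siblings have disjoint sets $J(v)$. So the number of disruptions is at least $\sum_v\phi(v)\,b^{k-\mathrm{depth}(v)+1}\ge\sigma b^{k+1}$.
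\end{proof}

Take $k=\lfloor c\rfloor$ and $b=\lfloor n^{1/k}/2\rfloor$; if $b=0$ there is nothing to prove. Then $(k+1)b^k\le(2b)^k\le n$, and Theorem~\ref{thm:departure}(b) follows.

\paragraph{Disruptions per arrival.} Let $b\ge2$, and stop the instance when the first leaf job arrives, so that no job departs. Inequality \eqref{eq:path} still holds, and $J(v_i)$ now contains at most $2b^{k-i}$ events. If each event causes at most $d$ disruptions, then $\phi(v_i)\le2d/b$, and so $d\ge\sigma b/(2k)$. Thus for fixed $c$, the optimal worst-case number of disruptions \emph{per arrival}, which is the measure of~\cite{FPV15}, is $\Theta(n^{1/\lfloor c\rfloor})$ even in the arrival-only model.

\section{Weighted Fairness: Growing Ratios and Proof of Theorem~\ref{thm:large}}\label{sec:seats}

The layered policy pays for every layer at every event, so its bound never falls below order $\log n$. We now split the jobs into small independent instances, in such a way that each event affects only one of them.

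\smallskip
\noindent{\bf Algorithm Description:} Fix an integer $b\ge2$. The \emph{class} of job $j$ is $\lfloor\log_2w_j\rfloor$. The $n_q$ alive jobs of class $q$ occupy \emph{seats} $(q,1),\dots,(q,n_q)$, and each of these seats has weight $2^q$. An arriving job takes a new last seat in its class. When a job departs, the last seat of its class is removed, and the holder of that seat, if still alive, moves to the vacated seat. So each event adds or removes one seat, and moves at most one job.

Seat $(q,i)$ with $b^s\le i<b^{s+1}$ belongs to \emph{column} $(s,\ i\bmod b^s)$. Within a column $G$, number the seats $1,2,\dots$ by decreasing class, breaking ties by $i$. Let $w(G)$ be their total weight. Put $T_0=2\lceil\log_2b\rceil+6$ and $T_{h+1}=2^{T_h/2}$, so that $T_1\ge8b$ and $T_{h+1}\ge2T_h$. A seat of class $q$ in position $\rho$ has \emph{value}
\[
x=\begin{cases}2^q/w(G)&\text{if }\rho\le bT_0,\\[2pt] 2^{-T_h}&\text{if }bT_h<\rho\le bT_{h+1}.\end{cases}
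\]
Its holder receives $B=2x/b^s$.

\begin{lemma}\label{lem:seats}
$B$ is a cover of size at most $4(1+\log_bn)$, and each event causes $O(b\log b+\log^* n)$ disruptions.
\end{lemma}

\begin{proof}
Let $G$ be a column with first index $s$. It has fewer than $b$ seats of each class. If it has $a$ seats of class $q$, then $n_q\ge ab^s$. Hence $W_t\ge b^sw(G)$, and a job of class $q$ seated in $G$ has fair share at most $2\cdot2^q/(b^sw(G))$.

If $\rho>bT_h$, the first $\rho$ seats of $G$ belong to more than $T_h$ classes. So the seat in position $\rho$ has $2^q/w(G)\le2^{-T_h}$. Thus $x\ge2^q/w(G)$ for every seat, and $B$ is a cover.

The values in a column sum to at most
\[
1+\sum_{h\ge0}bT_{h+1}2^{-T_h}=1+\sum_{h\ge0}\frac b{T_{h+1}}\le2 .
\]
There are $b^s$ columns for each $s$, and only those with $s\le\log_bn$ are nonempty. This gives the bound on the size.

An event changes one column, and shifts the positions in it by at most $1$. A seat can change value only if it is among the first $bT_0$ before or after the event, or if it crosses a boundary $bT_h$. At most one seat crosses each boundary. Since $T_{h+2}\ge2^{T_h}$, only $O(\log^* n)$ boundaries are at most $n$. The job that changes seats accounts for one more disruption.
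\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
If $c<8$, the exact allocation is within the upper bound. If $c\ge8$, take $b=\max\{2,\lceil n^{8/c}\rceil\}$. Then $4(1+\log_bn)\le4+c/2\le c$ and $b\log b=O(n^{16/c})$.

For the lower bound, apply Lemma~\ref{lem:tree} with $k=\lceil2c\rceil\le3c\le\log_2n$ and $b=\lfloor n^{1/k}/2\rfloor\ge n^{1/k}/4$. The average number of disruptions per job is at least $b/4\ge n^{1/(3c)}/16$.
\end{proof}

\section{Dominant Resource Fairness: Proof of Theorem~\ref{thm:drf}}\label{sect:drf}

There is one unit of each of $D$ resources. Job $j$ has a weight $w_j$ and a nonzero vector of requirements $r_{jd}\ge0$. At rate $y_j$ it uses $r_{jd}y_j$ of resource $d$. As in~\cite{IMMP}, the weighted DRF rates make $w_jy_j\max_dr_{jd}$ equal for all jobs, and as large as feasibility permits. A policy is $c$-approximate if its rates are feasible and are at least $1/c$ times the DRF rates.

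Let $a_j=1/(w_j\max_dr_{jd})$ and $v_{jd}=a_jr_{jd}$, and redefine
\[
W_t=\max_d\sum_{j\le t}v_{jd}.
\]
Then $W_t$ is nondecreasing, and the DRF rate is $I(j,t)=a_j/W_t$. It suffices to maintain $B(j,t)\ge I(j,t)$ with $\sum_jr_{jd}B(j,t)\le c$ for every $d$.

Fix $d$, and let $U_j=\sum_{i\le j}v_{id}\le W_j$. Comparing the $j$th term of each sum with the integral over $[U_{j-1},U_j]$ gives, exactly as for \eqref{eq:sums},
\begin{equation}\label{eq:drf}
\sum_{j=a}^b\frac{v_{jd}}{W_j}\le1+\ln\frac{W_b}{W_a},
\qquad\qquad
\sum_{j=1}^b\frac{v_{jd}}{\sqrt{W_j}}\le2\sqrt{W_b}.
\end{equation}

In the level policy, let $t_{i+1}$ be the smallest $s\in[0,t_i]$ such that $\sum_{s<j\le t_i}v_{jd}/W_j\le C_i-1$ for \emph{every} $d$. Give a job at level $i$ the amount $a_j/(W_jC_1\cdots C_i)$. If $t_{i+1}\ge1$, some resource violates the condition at $s=t_{i+1}-1$. Applying \eqref{eq:drf} to that resource gives $W_{t_i}/W_{t_{i+1}}>C_{i+1}$, so we again have a cover. The bound on the size holds in each resource by the same telescoping sum. Each term $v_{jd}/W_j$ is at most $1$, so the count of disruptions is unchanged. Thus Lemma~\ref{lem:levels} holds for DRF, which settles the case $c\ge4$.

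For $c<4$, run the policy of Lemma~\ref{lem:simple} with the new $W_t$ and $\delta=\eps/5$. Its proof bounds the excess of a young job $j$ in resource $d$ by $2\delta v_{jd}/\sqrt{W_jW_t}$. By \eqref{eq:drf} these terms sum to at most $4\delta$. So the size is at most $1+\eps$ in every resource, and each rate changes at most $10/\eps+\log^* n+2$ times.

Finally, if every $r_{jd}$ equals $1$, then DRF is weighted fairness with weights $1/w_j$. So Theorem~\ref{thm:arrival}(b) applies. \qed

\section{Conclusions}

We have determined the number of disruptions needed for weighted fairness up to lower-order terms when jobs only arrive, and up to a constant factor for every fixed ratio when jobs also depart. In both models a deterministic online policy matches the worst case of the offline optimum to this accuracy.

Three questions remain open. First, as $\eps\to0$ our arrival-only bounds differ by $O(\eps^{-2/3}\ln(1/\eps))$ even for large $n$. It may be that, for large $n$, the optimum is within an absolute constant of the number of iterations of $x\mapsto1+\ln x$ that take $n$ below $c$. We have not proved this. Second, we do not know whether the $\log^* n$ term in Theorem~\ref{thm:large} can be replaced by a constant. Third, Theorem~\ref{thm:drf} does not cover the variant of DRF in which jobs that need no saturated resource continue to grow. That variant differs from the one treated here only when some requirements are zero.

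\end{document}
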